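\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\p{\mathbb{P}}
\def\z{\mathbb{Z}}
\def\L{\mathcal{L}}
\def\F{\mathcal{F}}
\def\X{\mathcal{X}}
\def\O{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\ox{\otimes}
\def\wt{\widetilde}
\def\ol{\overline}
\def\one{\mathbf{1}}
\def\div{\mathrm{div}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\title{Limits of divisors and regeneration of\\ level-$\delta$ limit linear series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a curve with two smooth components and one node. Esteves, Nigro
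and Rizzo proved that every limit in $X^{(d)}$ of linear systems on smooth
curves is the scheme $\p(\g)$ of an exact level-$\delta$ limit linear series
$\g$, and that the Hilbert polynomial of $\p(\g)$ detects exactness. We
characterize these schemes among \emph{all} closed subschemes of $X^{(d)}$,
and prove that for general $X$ each of them is a limit along every smoothing
of singularity degree at least $r+2$, where $r$ is the rank. The bound is
sharp. The proof rests on a regeneration theorem for chains of any length,
whose hypothesis, a Petri condition, is necessary as well as sufficient. For
pencils in characteristic zero we determine the limits on every curve of
compact type. We also show that the characterization fails whenever the rank
is at least two, there are at least three components and the degree is large,
and that the regeneration theorem extends to no dual tree other than a path.
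\end{abstract}

\section{Introduction.}

A linear series of rank $r$ and degree $d$ on a smooth curve can be regarded
as an $r$-dimensional projective space inside the $d$th symmetric product of
the curve. When the curve degenerates to a singular curve $X$, that projective
space degenerates to a closed subscheme of $X^{(d)}$. This article is about
which subschemes occur.

The limit linear series of Eisenbud and Harris \cite{EH} retain one linear
series on each component of $X$, and this is in general too little to recover
the limit subscheme. Suppose $X$ has two smooth components and one node $P$.
Osserman \cite{Oss1} defined a finer object $\g$, to which Esteves and
Osserman \cite{EO} attached a subscheme $\p(\g)\subseteq X^{(d)}$. It is the
limit subscheme when $\g$ comes from a family with regular total space.
Esteves, Nigro and Rizzo \cite{ENR} treated total spaces with an arbitrary
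singularity $yz=t^\delta$ at $P$, by means of their level-$\delta$ limit
linear series. They proved that $\p(\g)$ has Hilbert polynomial
$\binom{i+j+r}{r}$ exactly when $\g$ is exact, and that $\p(\g)$ is the limit
subscheme of any degeneration giving rise to $\g$; see \cite{ENR}, Thms.~5.5
and 5.6. They later assembled the exact series of all levels into a projective
moduli space \cite{ENR2}. For more components, the underlying linear algebra
is the theory of linked nets of Esteves, Santos and Vital \cite{ESV}, in which
the Hilbert polynomial was recently computed by De Le\'on, Esteves and Vital
\cite{DEV}.

Two questions are left by these results. The criterion of \cite{ENR} applies
only to a subscheme already known to be of the form $\p(\g)$; how does one
recognize such a subscheme? And is there, for a given exact $\g$, any
degeneration giving rise to it? On the second question, the dimension counts
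of \cite{Oss1} and \cite{Liu} deal with level $1$, and produce a linear series
only after a base change. The smoothing theorems in \cite{EH}, Thm.~3.4, and
\cite{Oss2}, Thm.~6.1, allow more components, but prescribe only the series on
each component. The smoothness results of Chan, Osserman and Pflueger
\cite{COP} for chains concern refined series.

We answer both questions. It is not enough for a subscheme to have the right
Hilbert polynomial and lie in a fiber of the Abel map. It must also be
\emph{balanced} (Definition~\ref{bal}): roughly, a divisor that moves in its
smooth locus and runs into $P$ must do so along both branches. By
Theorem~\ref{char}, these three conditions characterize the schemes $\p(\g)$
with $\g$ exact, for every two-component $X$. The theorem also lists the
levels at which a given subscheme appears. If $X$ is general, the same three
conditions characterize the limits, and each limit is attained along
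\emph{every} smoothing of singularity degree at least $r+2$, with no base
change. This is our main result, Theorem~\ref{main}.

The existence half is a case of Theorem~\ref{regen}, which holds for chains of
any length. There is an obvious necessary condition for $\g$ to be a limit:
its underlying diagram of vector spaces must come from a configuration of
lattices. For two components this is just exactness. We prove that, for any
given smoothing of a chain, the condition is sufficient for all $\g$ \emph{if
and only if} each component, marked at its nodes, satisfies a Petri condition.
For pencils in characteristic zero no generality is needed, and the three
conditions above characterize the limits on every curve of compact type
(Theorem~\ref{more}).

The last two propositions show that the range of these results cannot be
enlarged in the obvious ways. The bound $r+2$ is optimal. The three conditions
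are insufficient on every curve with at least three components, in every rank
$r\geq 2$. And on any curve of compact type with rational components that is
not a chain, there is a series coming from lattices whose scheme of divisors
is not a limit. We do not determine the limits of rank at least $2$ on curves
that are not chains.

Sections~\ref{tw}--\ref{abel} mostly adapt known arguments. Lattice
configurations were related to limit linear series by Hahn and Li \cite{HL}
and by He and Zhang \cite{HZ}. Proposition~\ref{limit} follows the proof of
\cite{EO}, Thm.~5.2, and Proposition~\ref{hilb} uses the degeneration of Brion
\cite{Br} and results of Cartwright and Sturmfels \cite{CS}. In
Section~\ref{reg}, the Petri condition comes from Pflueger \cite{Pf}, and
running along a chain to verify a Petri statement goes back to \cite{EHP}. The
sheaf $\F$ used there is close in spirit to the vector bundles of Battistella,
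Carocci and Wise \cite{BCW}. Our last example rests on the classical
collinearity of the flexes of a nodal cubic, and was suggested by an excess
intersection of Schubert varieties found in \cite{RSSS}.

\section{Twists}\label{tw}

Let $k$ be an algebraically closed field, $R:=k[[t]]$, $K:=k((t))$ and
$B:=\mathrm{Spec}(R)$. Let $X$ be a connected projective nodal curve of
compact type over $k$, with components $X_1,\dots,X_n$, where $n\geq 2$. Thus
the $X_i$ are smooth and the dual graph is a tree. We call $X$ a \emph{chain}
if the tree is a path, and then number the components consecutively. If $P$ is
a node on $X_i$, the components separated from $X_i$ by $P$ are said to lie
\emph{beyond} $P$. Ranks $r$ and degrees $d$ are positive integers.

A \emph{level} $\delta$ consists, for each node $P\in X_i\cap X_j$, of a
positive integer $\delta_P$ and formal local parameters $y$ of $X_i$ and $z$
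of $X_j$ at $P$. A \emph{smoothing} of $X$ is a flat projective map
$\pi\colon\X\to B$ with special fiber $X$ and smooth generic fiber $X_\eta$.
It \emph{has level} $\delta$ if at each node the parameters lift to give
\[
\widehat\O_{\X,P}\cong R[[y,z]]/(yz-t^{\delta_P}).
\]
So $\delta_P$ is the singularity degree at $P$. By the deformation theory of
nodal curves, every smoothing has a level and every level occurs. If $n=2$ we
also write $\delta$ for the integer $\delta_P$.

Let $L$ be an invertible sheaf on $X$, let $P\in X_i\cap X_j$ and
$x\in\mathbb Q$. Rational sections $s_i$ of $L|_{X_i}$ and $s_j$ of $L|_{X_j}$
\emph{match at $P$ with slope $x$} if
\[
\ord_P s_i\geq x,\qquad \ord_P s_j\geq -x,\qquad\text{and}\qquad
(y^{-x}s_i)(P)=(z^{x}s_j)(P)\ \text{ in case }x\in\z.
\]
For $u\in\z^n$, the \emph{twist} $L^{(u)}$ is the sheaf of tuples
$(s_1,\dots,s_n)$ of rational sections, regular away from the nodes, that
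match at each $P\in X_i\cap X_j$ with slope $(u_j-u_i)/\delta_P$. Then
$L^{(u+\one)}=L^{(u)}$, where $\one:=(1,\dots,1)$. If $u\geq u'$
coordinatewise, there is a map $\varphi\colon L^{(u)}\to L^{(u')}$ which keeps
$s_i$ if $u_i=u'_i$ and replaces it by $0$ otherwise.

Let $\pi$ be a smoothing of level $\delta$, and $\L$ an invertible sheaf on
$\X$ extending $L$. Let $\nu_i$ denote the order of vanishing along $X_i$. Let
$\L^{(u)}$ be the sheaf of rational sections of $\L$ that are regular on
$X_\eta$ and satisfy $\nu_i\geq u_i$ for all $i$. It is coherent and $B$-flat.

\begin{lem}\label{twist}
The map $\sigma\mapsto((t^{-u_i}\sigma)|_{X_i})_i$ induces an isomorphism
$\L^{(u)}|_X\cong L^{(u)}$.
\end{lem}

\begin{proof}
This is clear away from the nodes. At $P\in X_i\cap X_j$, trivialize $\L$ and
put $x:=(u_j-u_i)/\delta_P$. We have $\nu_i(y)=\nu_j(z)=0$ and
$\nu_j(y)=\nu_i(z)=\delta_P$. So the completion of $\L^{(u)}$ has the
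topological $R$-basis, indexed by $a\in\z$,
\begin{equation}\label{basis}
t^{u_i}y^a\quad(a\geq x),\qquad
t^{u_j}z^{-a}=t^{u_j-a\delta_P}y^a\quad(a\leq x),
\end{equation}
the two expressions agreeing if $a=x$. These elements go to $(y^a,0)$,
$(y^x,z^{-x})$ or $(0,z^{-a})$, according as $a>x$, $a=x$ or $a<x$, and the
images form a topological $k$-basis of the completion of $L^{(u)}$.
\end{proof}

Under this isomorphism the inclusions $\L^{(u)}\subseteq\L^{(u')}$ become the
maps $\varphi$. Note also that every invertible sheaf on $X_\eta$ has an
invertible extension to $\X$. Indeed, the local class group at a node is
generated by either branch. So a Weil divisor can be made Cartier at $P$, with
no effect at the other nodes, by adding a multiple of the union of the
components on one side of $P$.

\section{Limit linear series}\label{lls}

Keep $X$ as in Section~\ref{tw}, and fix a level $\delta$.

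\begin{defn}
A \emph{level-$\delta$ limit linear series} of rank $r$ and degree $d$ is a
collection $\g=(L;V^{(u)},u\in\z^n)$, where $L$ is invertible of degree $d$
and the $V^{(u)}\subseteq\Gamma(X,L^{(u)})$ are subspaces of dimension $r+1$
with $V^{(u+\one)}=V^{(u)}$ and $\varphi(V^{(u)})\subseteq V^{(u')}$ for
$u\geq u'$.
\end{defn}

If $n=2$, setting $V^{(c)}:=V^{(0,c)}$ we recover the notion in \cite{ENR},
Def.~3.1. In that case $\g$ is \emph{exact} if, for each $c$, the image of
each of the two maps between $V^{(c)}$ and $V^{(c+1)}$ is the kernel of the
other.

Let $\pi$ be a smoothing of level $\delta$, let $\L$ be invertible on $\X$,
and let $V\subseteq\Gamma(X_\eta,\L)$ be a $K$-subspace of dimension $r+1$.
The images of the modules $V\cap\Gamma(\X,\L^{(u)})$ form a level-$\delta$
limit linear series, the \emph{limit of $V$ along $\pi$}.

Now let $V$ be any $K$-vector space of dimension $r+1$ and
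$\Lambda=(\Lambda_1,\dots,\Lambda_n)$ a tuple of $R$-lattices in $V$. Put
$\ol\Lambda_i:=\Lambda_i/t\Lambda_i$ and
$\Lambda^{(u)}:=\bigcap_i t^{u_i}\Lambda_i$.

\begin{defn}
We say that $\g$ is of \emph{lattice type} if for some $\Lambda$ there are
isomorphisms $\theta_u\colon\Lambda^{(u)}/t\Lambda^{(u)}\to V^{(u)}$ such that
$\theta_{u+\one}(tv)=\theta_u(v)$ and $\varphi\theta_u(v)=\theta_{u'}(v)$ for
all $u\geq u'$ and $v\in\Lambda^{(u)}$.
\end{defn}

This is a condition on the abstract diagram formed by the $V^{(u)}$; it does
not involve the curve. We will use it in the following form.

\begin{defn}
A \emph{frame} on $L$ consists of a tuple $\Lambda$ and injective linear maps
$\iota_i$ from $\ol\Lambda_i$ to the space of rational sections of $L|_{X_i}$
regular away from the nodes, such that
\begin{equation}\label{theta}
\theta_u(v):=\big(\iota_i(t^{-u_i}v)\big)_i
\end{equation}
is a section of $L^{(u)}$ for all $u\in\z^n$ and $v\in\Lambda^{(u)}$.
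\end{defn}

\begin{lem}
A series $\g$ is of lattice type if and only if there is a frame with
$V^{(u)}=\theta_u(\Lambda^{(u)})$ for all $u$. Limits are of lattice type.
\end{lem}

\begin{proof}
Given a frame, the kernel of \eqref{theta} is $t\Lambda^{(u)}$, and the
compatibilities are clear. Conversely, let $\g$ be of lattice type. For
$v\in\Lambda_i$, let $\iota_i(v)$ be the $i$th coordinate of $\theta_u(v)$,
for any $u$ with $u_i=0$ and $v\in\Lambda^{(u)}$. Comparing two such $u$ with
their minimum shows that this is well defined, and \eqref{theta} follows.
Choose $u$ with $u_i=0$ and $u_j\ll0$ for $j\neq i$, so that
$\Lambda^{(u)}=\Lambda_i$. We see that $\iota_i$ is linear and kills
$t\Lambda_i$. Lower each $u_j$ with $j\neq i$ by $1$ to get $u'$. If
$\iota_i(v)=0$ then $\theta_{u'}(v)=\varphi\theta_u(v)=0$, whence
$v\in t\Lambda_i$.

For a limit, take $\Lambda_i:=\{v\in V\,|\,\nu_i(v)\geq0\}$ and let $\iota_i$
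be restriction to $X_i$.
\end{proof}

Let $P\in X_i\cap X_j$. By the theory of elementary divisors, there are a
$k$-vector space $E=E_1\oplus\dots\oplus E_m$ with nonzero summands, and
integers $c_1<\dots<c_m$, the \emph{exponents}, such that
\begin{equation}\label{split}
\Lambda_i=E\ox R\qquad\text{and}\qquad
\Lambda_j=\bigoplus_q t^{-c_q}E_q\ox R.
\end{equation}
Given $\iota_i$ and $\iota_j$, define injective linear maps $f$ and $h$ on $E$
by $f(e):=\iota_i(e)$ and $h(e):=\iota_j(t^{-c_q}e)$ for $e\in E_q$.

\begin{lem}\label{local}
The tuples \eqref{theta} satisfy the matching condition at $P$ for all $u$ and
$v$ if and only if $f(e)$ and $h(e)$ match with slope $c_q/\delta_P$ for all
$q$ and $e\in E_q$.
\end{lem}

\begin{proof}
For necessity, take $v=e$, $u_i=0$, $u_j=c_q$, and the other coordinates of
$u$ very negative. Conversely, $t^{u_i}\Lambda_i\cap t^{u_j}\Lambda_j$ is
generated by the elements $t^be$ with $e\in E_q$ and
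$(b,b+c_q)\geq(u_i,u_j)$. The pair attached to such an element is the image of
$(f(e),h(e))$ under $\varphi$.
\end{proof}

\begin{lem}\label{exact}
If $n=2$, then $\g$ is of lattice type if and only if it is exact.
\end{lem}

\begin{proof}
Index the summands in \eqref{split} by their exponents, allowing zero
summands. The series defined by a frame is then
\begin{equation}\label{shape}
V^{(c)}=\big(f(E_{>c})\oplus h(E_{<c})\big)\oplus\{(f(e),h(e))\,|\,e\in E_c\},
\end{equation}
which is exact. Conversely, let $\g$ be exact, and let $F^c$ and $G^c$ be the
projections of $V^{(c)}$ to the two coordinates. Exactness says that the
kernels of these projections are $0\oplus G^{c-1}$ and $F^{c+1}\oplus0$. So a
complement $E_c$ of $F^{c+1}\oplus G^{c-1}$ in $V^{(c)}$ maps isomorphically
to both $F^c/F^{c+1}$ and $G^c/G^{c-1}$. For degree reasons, $F^c=0$ for
$c\gg0$ and $G^c=0$ for $c\ll0$. Hence the projections define injective maps
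$f$ and $h$ on $\bigoplus E_c$, and \eqref{shape} holds. By Lemma~\ref{local}
they give a frame.
\end{proof}

\section{Abel maps}\label{abel}

Keep the notation of Section~\ref{lls}. The retraction $X\to X_i$, which sends
everything beyond a node $P$ to $P$, induces
$\kappa_i\colon X^{(d)}\to X_i^{(d)}$. Put $\kappa:=(\kappa_1,\dots,\kappa_n)$.

\begin{lem}
The map $\kappa\colon X^{(d)}\to\prod X_i^{(d)}$ is a closed embedding.
\end{lem}

\begin{proof}
The multiplicities of a cycle $D$ away from the nodes can be read from
$\kappa(D)$. At $P\in X_i\cap X_j$, those of $\kappa_i(D)$ and $\kappa_j(D)$
add up to $d$ plus that of $D$. So $\kappa$ is injective. It is also
surjective on complete local rings. Indeed, $X^{(d)}$ is formally a product
over the points in the support of $D$, and only a factor corresponding to a
node needs comment. There the orbit sum of a monomial in
$(k[y,z]/(yz))^{\ox b}$ is the product of a monomial symmetric function in the
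$y$'s and one in the $z$'s, and these come from $X_i^{(d)}$ and $X_j^{(d)}$.
\end{proof}

From now on we view $X^{(d)}$ inside $\prod X_i^{(d)}$. The \emph{Abel map} is
the induced map $X^{(d)}\to\prod\Pic^d(X_i)$; for $n=2$ it is that of
\cite{EO} and \cite{ENR}. Each point of its target is of the form
$(L_1,\dots,L_n)$ for some $L$ of degree $d$ on $X$, where
$L_i:=L|_{X_i}(\sum_P d_{i,P}P)$ and $d_{i,P}$ is the degree of $L$ beyond
$P$. The fiber over this point is, as a set, the collection of cycles
\begin{equation}\label{D}
D(s):=\div(s_1)+\dots+\div(s_n),
\end{equation}
where the $s_i$ are nonzero rational sections of $L|_{X_i}$, regular away from
the nodes, with $\ord_Ps_i+\ord_Ps_j\geq0$ at each $P\in X_i\cap X_j$. Indeed,
these inequalities say that $D(s)$ is effective, and $\kappa_i(D(s))$ is the
divisor of $s_i$ as a section of $L_i$.

Fix points $Q_i\in X_i$ other than the nodes, and let $H_i$ be the divisor
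$\{D\geq Q_i\}$ of $X^{(d)}$. The sum $H$ of the $H_i$ is ample. A closed
subscheme $W\subseteq X^{(d)}$ has the \emph{expected Hilbert polynomial} if
\[
\chi\big(\O_W(a_1H_1+\dots+a_nH_n)\big)=\binom{a_1+\dots+a_n+r}{r}.
\]
We say that $W$ is a \emph{limit along $\pi$} if it is the special fiber of
the closure, in the relative symmetric product of $\X/B$, of the space of
divisors $\p(V)$ of a linear series of rank $r$ and degree $d$ on $X_\eta$,
defined over $K$. Extending the $Q_i$ to sections of $\pi$, we see that limits
have the expected Hilbert polynomial.

\begin{defn}
Let $\p(\g)\subseteq X^{(d)}$ be the closure, with its reduced structure, of
the set of all $D(s)$, for $u\in\z^n$ and $s\in V^{(u)}$ with no zero
coordinate.
\end{defn}

For $n=2$ this is the scheme of \cite{ENR}. For a tuple $\Lambda$, let
$M(\Lambda)\subseteq\prod\p(\ol\Lambda_i)$ be the special fiber of the closure
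of the diagonal $\p(V)$ in $\p(\Lambda_1)\times_B\dots\times_B\p(\Lambda_n)$.
That closure is a Mustafin variety, and $M(\Lambda)$ is reduced by
\cite{CHSW}, Thm.~2.3.

\begin{prop}\label{limit}
If $\g$ is defined by a frame, the $\iota_i$ identify $M(\Lambda)$ with
$\p(\g)$. In particular, $\p(\g)$ has the expected Hilbert polynomial. If $\g$
is the limit of $V$ along $\pi$, then $\p(\g)$ is the limit of $\p(V)$.
\end{prop}

\begin{proof}
For $v\in V-0$, let $u_i$ be maximal with $v\in t^{u_i}\Lambda_i$. The
sections $s=\theta_u(v)$ so obtained are exactly those with no zero
coordinate. Hence $\iota_i$ takes values in $\Gamma(X_i,L_i)$, and $D(s)$ is
the specialization of $[v]$ in $M(\Lambda)$. Since $M(\Lambda)$ is reduced,
its smooth points are dense, and they are such specializations by Hensel's
Lemma. This proves the first two statements.

If $\g$ is the limit of $V$, the map $v\colon\O_\X\to\L^{(u)}$ is injective on
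fibers, so its cokernel is finite and flat over $B$. The cycle of the special
fiber $L^{(u)}/s\O_X$ is $D(s)$. Thus $\div(v)$ specializes to $D(s)$. So the
limit of $\p(V)$ contains $\p(\g)$, and the two have the same Hilbert
polynomial.
\end{proof}

Let $\mathcal H$ be the multigraded Hilbert scheme of the ideals, in the
coordinate ring of $(\p^r)^n$, with Hilbert function
$\binom{a_1+\dots+a_n+r}{r}$ for all $a\in\z_{\geq0}^n$. If $n=2$ or $r=1$,
then $\mathcal H$ is the closure of the $\mathrm{PGL}_{r+1}^n$-orbit of the
diagonal; see \cite{CS}, Cor.~3.6 and Thm.~4.1.

\begin{prop}\label{hilb}
Assume $n=2$ or $r=1$. Let $W\subseteq X^{(d)}$ be a closed subscheme with the
expected Hilbert polynomial, supported on the fiber of the Abel map over
$(L_1,\dots,L_n)$. Then $W=M(\Lambda)$ for some $\Lambda$ and some injections
$\iota_i\colon\ol\Lambda_i\to\Gamma(X_i,L_i)$.
\end{prop}

\begin{proof}
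The scheme $W$ has dimension $r$ and all its multidegrees are $1$. So its
components of dimension $r$ have multiplicity one, and
$W_{\rm red}\subseteq\prod\p(\Gamma(X_i,L_i))$ has the same multidegrees. In
the Hilbert scheme of this product, the closure of the orbit of $W_{\rm red}$
under the product of the general linear groups contains a Borel-fixed point
$W_0$. The support of $W_0$ is a union of products of members of the fixed
flags. By the multidegrees, $W_0$ contains the reduced union $Z$ of all such
products of dimension $r$. The ideal of $Z$ has Hilbert function
$\binom{a_1+\dots+a_n+r}{r}$; see \cite{CS}, proof of Thm.~2.1. Thus, for
$b\gg0$,
\[
\chi(\O_W(bH))\geq\chi(\O_{W_{\rm red}}(bH))=\chi(\O_{W_0}(b,\dots,b))
\geq\chi(\O_Z(b,\dots,b))=\chi(\O_W(bH)).
\]
So $W=W_{\rm red}$ and $W_0=Z$.

For each $a\in\z^n_{\geq0}$, the sheaf $\O_Z(a)$ has no higher cohomology and
all its sections come from the ambient space. In fact this holds for any
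reduced union of products of members of the flags, by Mayer--Vietoris and
induction on the number of products: the ideals are monomial, and two such
products meet in another, which is nonempty. By cohomology and base change the
same holds for $W$. Hence $W$ lies in a product $\prod\p(V_i)$ with
$\dim V_i=r+1$, and its ideal is a point of $\mathcal H$.

Choose an $R$-point of $\mathcal H$ with special point $W$ and generic point
in the orbit of the diagonal. After a finite extension of $K$, its generic
fiber is the image of $\p(V)$ under isomorphisms $V\to V_i\ox K$. Let
$\Lambda_i$ be the inverse image of $V_i\ox R$. By flatness, $W=M(\Lambda)$.
\end{proof}

\section{Balanced subschemes}\label{balanced}

Let $W\subseteq X^{(d)}$ be a closed subscheme and $P\in X_i\cap X_j$ a node.
Let $W_P$ be the image of $W$ in $X_i^{(d)}\times X_j^{(d)}$. For a point
$(D',D'')$ of $W_P$, let $\alpha$ and $\beta$ be the multiplicities of $P$ in
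$D'$ and $D''$; then $\alpha+\beta\geq d$. For an irreducible component $T$ of
$W_P$, let $\alpha_T$ and $\beta_T$ be their generic values on $T$.

\begin{defn}\label{bal}
We call $W$ \emph{balanced} if, for each node $P$ and each component $T$ of
$W_P$ with $\alpha_T+\beta_T=d$, the conditions $\alpha>\alpha_T$ and
$\beta>\beta_T$ are equivalent at every point of $T$ that lies on no other
component of $W_P$. We call $W$ \emph{admissible} (of rank $r$) if it is
balanced, has the expected Hilbert polynomial and is supported on a fiber of
the Abel map.
\end{defn}

Suppose that $W=M(\Lambda)$ via injections
$\iota_i\colon\ol\Lambda_i\to\Gamma(X_i,L_i)$, not necessarily forming a
frame. Then $W_P=M(\Lambda_i,\Lambda_j)$. Take $E_q$, $c_q$, $f$ and $h$ as in
\eqref{split}. Write $e_q$, $e_{\geq q}$ and $e_{\leq q}$ for the projections
of $e\in E$ to $E_q$, $E_{\geq q}$ and $E_{\leq q}$.

\begin{lem}\label{comp}
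The components of $W_P$ are, for $q=1,\dots,m$,
\[
T_q:=\big\{([f(e)],[h(e')])\ \big|\ e\in E_{\geq q}-0,\ e'\in E_{\leq q}-0,\
e_q\wedge e'_q=0\big\}.
\]
The points of $T_q$ on no other component are the
$([f(e_{\geq q})],[h(e_{\leq q})])$ with $e\in E$ and $e_q\neq0$.
\end{lem}

\begin{proof}
Let $v=\sum v_q\in V-0$, where $v_q\in E_q\ox K$ has valuation $\gamma_q$, and
let $([f(e)],[h(e')])$ be the specialization of $[v]$. Then $e$ and $e'$ are
the sums of the leading coefficients of the $v_q$ over the indices minimizing
$\gamma_q$ and $\gamma_q+c_q$, respectively. No index of the second kind
exceeds one of the first, so the point lies on some $T_q$. Conversely, if
$e_q\neq0$, then $e_{\geq q}+\sum_{p<q}t^{c_q-c_p}e_p$ specializes to
$([f(e_{\geq q})],[h(e_{\leq q})])$. These points are dense in the irreducible
set $T_q$ and lie on no other $T_p$. The remaining points of $T_q$ have
$e_q=0$ or $e'_q=0$, and lie on $T_{q+1}$ or $T_{q-1}$.
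\end{proof}

Observe that the $T_q$ do not change if the exponents are replaced by any
other increasing sequence, or if $h$ is rescaled on each $E_q$.

Let $a_q$ and $b_q$ be the least orders at $P$ of elements of $f(E_{\geq q})$
and $h(E_{\leq q})$. Then $\alpha_{T_q}=a_q+d_{i,P}$ and
$d-\beta_{T_q}=-b_q+d_{i,P}$. So $-b_q\leq a_q$, and both sides are
nondecreasing in $q$. Put
\[
J_q:=\begin{cases}
\text{the open interval }(-b_q,a_q)&\text{if }-b_q<a_q,\\
\{a_q\}&\text{if }-b_q=a_q.
\end{cases}
\]
The order of the $T_q$ is that of decreasing dimension of their first
projections. Thus the sequence $J_1,\dots,J_m$ depends only on $W$, up to a
common integer translation coming from the choice of $L$. If $J_q$ is a point,
define nonzero linear maps $E\to L|_P$ by
\[
\lambda_q(e):=\big(y^{-a_q}f(e_{\geq q})\big)(P)\qquad\text{and}\qquad
\mu_q(e):=\big(z^{-b_q}h(e_{\leq q})\big)(P).
\]

\begin{lem}\label{key}
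In the above situation:
\begin{description}
\item{\rm(a)} $W$ is balanced at $P$ if and only if $\lambda_q$ and $\mu_q$
are proportional whenever $J_q$ is a point. In this case both factor through
the projection to $E_q$.
\item{\rm(b)} Let $x_1<\dots<x_m$ be rational numbers. Then $f(e)$ and $h(e)$
match with slope $x_q$ for all $q$ and $e\in E_q$ if and only if
$x_q\in J_q$ for all $q$, and $\lambda_q=\mu_q$ whenever $J_q$ is a point.
\item{\rm(c)} If $W$ is balanced at $P$ and $N>m$ is an integer, there are
$x_1<\dots<x_m$ in $\frac1N\z$ with $x_q\in J_q$.
\end{description}
\end{lem}

\begin{proof}
(a) By Lemma~\ref{comp}, the condition on $T_q$ is that $\lambda_q$ and
$\mu_q$ have the same zeros outside the proper subspace $\{e_q=0\}$. Two
hyperplanes that agree outside a proper subspace are equal. For the last
assertion, note that $\lambda_q$ kills $E_{<q}$ and $\mu_q$ kills $E_{>q}$.

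(b) Assume matching. Since the $x_q$ increase, $a_q\geq x_q$ and
$b_q\geq-x_q$. If both inequalities are strict, then $x_q\in J_q$. If
$a_q=x_q$, this order is attained on $f(E_q)$, because the orders on
$f(E_{>q})$ exceed $x_q$; so matching gives $b_q=-x_q$. Symmetrically,
$b_q=-x_q$ implies $a_q=x_q$. In this case $\lambda_q$ and $\mu_q$ agree on
$E_q$ and vanish on the other summands. The converse is immediate.

(c) Put $x_q:=-b_q$ if $J_q$ is a point, and $x_q:=-b_q+q/N$ otherwise. Then
$x_q\in J_q$. Clearly $x_{q-1}<x_q$ if $J_q$ is not a point. If it is a point,
then $\mu_q$ kills $E_{<q}$ by (a), that is, $b_{q-1}>b_q$. Hence
$x_{q-1}<-b_{q-1}+1\leq x_q$.
\end{proof}

\begin{thm}\label{char}
If $\g$ is of lattice type, then $\p(\g)$ is admissible. Conversely, let
$W\subseteq X^{(d)}$ be admissible of rank $r$.
\begin{enumerate}
\item Assume $n=2$, and let $\delta$ be a level. Then $W=\p(\g)$ for an exact
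level-$\delta$ series $\g$ if and only if there are $x_1<\dots<x_m$ in
$\frac1\delta\z$ with $x_q\in J_q$. This holds whenever $\delta$ exceeds the
number $m$ of components of $W$, and in particular whenever $\delta\geq r+2$.
\item Assume $r=1$. Then $W=\p(\g)$ for a series $\g$ of lattice type, of some
level.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\g$ be defined by a frame. By Proposition~\ref{limit},
$\p(\g)=M(\Lambda)$. By Lemmas~\ref{local} and \ref{key}(b), at each node we
have $c_q/\delta_P\in J_q$, and $\lambda_q=\mu_q$ when $J_q$ is a point. So
$\p(\g)$ is admissible. In view of Lemma~\ref{exact}, this also proves the
necessity in Statement~1.

For the rest, write $W=M(\Lambda)$ by Proposition~\ref{hilb}. Suppose $n=2$
and the $x_q$ are given. By Lemma~\ref{key}(a) we may rescale $h$ on each
$E_q$ so that $\lambda_q=\mu_q$ whenever $J_q$ is a point. Replace $c_q$ by
$\delta x_q$. Neither operation changes $W$, and now we have a frame, by
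Lemmas~\ref{local} and \ref{key}(b). The series it defines is exact and has
$\p(\g)=W$. The last assertion of Statement~1 follows from Lemma~\ref{key}(c),
since $m\leq r+1$.

Suppose now $r=1$, so that $m\leq2$ at each node. Choose rational $x_q$ at
each node as in Lemma~\ref{key}(c), and any local parameters. The following
operations do not change $W$.
\begin{description}
\item(i) Extracting an $N$th root of $t$. This multiplies all exponents by $N$.
\item(ii) Multiplying all the lattices beyond $P$ by one power of $t$, and
transporting their maps $\iota$. This adds a common integer to the exponents
at $P$ and leaves those at the other nodes alone.
\item(iii) Multiplying all the maps $\iota$ beyond $P$ by one scalar. This
multiplies the ratios $\mu_q/\lambda_q$ at $P$ by that scalar and leaves those
at the other nodes alone.
\item(iv) Replacing the parameter $y$ at $P$ by $\gamma y$, for
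$\gamma\in k^*$. This multiplies $\mu_q/\lambda_q$ by $\gamma^{x_q}$.
\end{description}
Put $\delta_P:=N(c_2-c_1)/(x_2-x_1)$ if $m=2$, and $\delta_P:=N$ if $m=1$,
where $N$ is so divisible that all $\delta_P$ and $\delta_Px_q$ are integers.
By (i) and (ii) we can make the exponents at each $P$ equal to the
$\delta_Px_q$. There are at most two ratios $\mu_q/\lambda_q$ at $P$, with
distinct $x_q$, so by (iii) and (iv) we can make them all $1$. The result is a
frame.
\end{proof}

\section{Regeneration}\label{reg}

As before, $X$ is a curve of compact type. We now ask when a series of lattice
type is a limit.

\begin{defn}
Let $C$ be a smooth projective curve and $S\subset C$ a finite set. A
\emph{Petri relation} on $(C,S)$ is an equation $\sum_{a=0}^r s_aw_a=0$ where,
for some invertible sheaf $M$, the $s_a\in\Gamma(C-S,M)$ are linearly
independent, the $w_a\in\Gamma(C-S,\omega_C\ox M^{-1})$ are nonzero, and each
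differential $s_aw_a$ is regular on $C$. We call $X$ \emph{Petri} if no
component, marked at its nodes, carries a Petri relation.
\end{defn}

For $S=\{P,Q\}$ and $\Sigma\subseteq\z^2$, consider the subspace
\[
\sum_{(a,b)\in\Sigma}\Gamma\big(C,M(-aP-bQ)\big)\ox
\Gamma\big(C,\omega_C\ox M^{-1}(aP+bQ)\big)
\]
of $\Gamma(C-S,M)\ox\Gamma(C-S,\omega_C\ox M^{-1})$. By \cite{Pf}, Thm.~1.4,
in any characteristic multiplication is injective on it for every $M$, if
$\Sigma$ is finite and $(C,P,Q)$ is general, or if $\Sigma=\z^2$ and $(C,P,Q)$
is very general. A Petri relation gives a nonzero element $\sum s_a\ox w_a$ of
the kernel. So a very general chain is Petri. With a single marked point we
may assume $\deg M=2g-2$, where $g$ is the genus of $C$, and then only the
pairs $(a,0)$ with $0\leq a\leq2g-2$ matter. So a general two-component curve
is Petri. Also, $X$ is trivially Petri if all its components are rational.

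Let $\pi$ be a smoothing of level $\delta$, and $(\Lambda,\iota)$ a frame on
$L$. Let $\F$ be the sheaf on $\X$ whose sections over an open set $U$ are the
$K$-linear maps $\sigma\colon V\to\Gamma(U\cap X_\eta,\O)$ such that
$\nu_i(\sigma(v))\geq0$ for all $X_i$ meeting $U$ and all $v\in\Lambda_i$. If
$X_i$ meets $X_j$, call a basis $e_0,\dots,e_r$ of $\Lambda_i$ \emph{adapted}
to $\Lambda_j$ if there are integers $c_a$ such that the $t^{-c_a}e_a$ form a
basis of $\Lambda_j$. Away from the other components, evaluation at such a
basis gives
\begin{equation}\label{Fsplit}
\F\cong\bigoplus_{a=0}^r\O_\X(-c_aX_j).
\end{equation}
So $\F$ is coherent and $B$-flat. Put $F:=\F|_X\ox L$. By Lemmas~\ref{twist}
and \ref{local}, the tuple $\iota=(\iota_1,\dots,\iota_n)$ is a global section
of $F$.

\begin{lem}\label{surj}
If $X$ is a Petri chain, the map $H^1(X,\O_X)\to H^1(X,F)$ induced by $\iota$
is surjective.
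\end{lem}

\begin{proof}
By duality we must show that a map $\psi\colon F\to\omega_X$ with
$\psi(\iota)=0$ is zero. Suppose not, and let $i$ be the least index such that
$\psi$ is nonzero at the generic point of $X_i$.

Each neighbor $X_j$ of $X_i$ gives a filtration of $\ol\Lambda_i$, by the
spaces $E_{\geq q}$ of \eqref{split}. A basis of $\ol\Lambda_i$ compatible
with this filtration lifts, through $E\subset\Lambda_i$, to a basis adapted to
$\Lambda_j$. There are at most two neighbors, and any two filtrations have a
common compatible basis. Let $\ol e_0,\dots,\ol e_r$ be one, and put
$s_a:=\iota_i(\ol e_a)$. On $X_i$ minus its nodes, $\psi$ has the form
$\iota'\mapsto\sum\iota'_i(\ol e_a)w_a$, for certain sections $w_a$ of
$\omega_{X_i}\ox L^{-1}$, not all zero. Thus $\sum s_aw_a=0$.

Near a node on $X_i$, split $F$ by \eqref{Fsplit}, using a lift of the
$\ol e_a$, and let $\iota^a$ be the component of $\iota$ in the $a$th summand.
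Then $\psi(\iota^a)$ is a local section of $\omega_X$ equal to $s_aw_a$ on
$X_i$. So $s_aw_a$ has at most simple poles at the nodes. If $i>1$, it has no
residue at $X_{i-1}\cap X_i$, because $\psi$ vanishes on $X_{i-1}$. That
leaves at most one simple pole, and hence none, by the Residue Theorem.
Discarding the terms with $w_a=0$, we get a Petri relation on $X_i$, a
contradiction.
\end{proof}

\begin{thm}\label{regen}
Let $X$ be a chain and $\pi$ any smoothing of $X$, of level $\delta$. Then $X$
is Petri if and only if every level-$\delta$ limit linear series of lattice
type, of any rank and degree, is a limit along $\pi$.
\end{thm}

\begin{proof}
Assume $X$ is Petri, and let $\g$ be defined by a frame $(\Lambda,\iota)$ on
$L$. Let $\X_b\subset\X$ be given by $t^b=0$. Suppose we have extended $L$ to
an invertible sheaf $\L_b$ on $\X_b$, and $\iota$ to a section $\sigma_b$ of
$\F\ox\L_b$. Since $H^2(X,\O_X)=0$, there is an extension $\L_{b+1}$ to
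$\X_{b+1}$. As $\F$ is flat, the obstruction to lifting $\sigma_b$ lies in
$H^1(X,F)$. Changing $\L_{b+1}$ by $\zeta\in H^1(X,\O_X)$ changes the
obstruction by $\pm\zeta\iota$, so by Lemma~\ref{surj} we can make it vanish.

By induction and Grothendieck's Existence Theorem, we get an invertible sheaf
$\L$ on $\X$ and a section $\sigma$ of $\F\ox\L$ lifting $\iota$. That is, we
get a $K$-linear map $\sigma\colon V\to\Gamma(X_\eta,\L)$ with
\begin{equation}\label{lift}
\nu_i(\sigma(v))\geq0\quad\text{and}\quad\sigma(v)|_{X_i}=\iota_i(v)
\qquad\text{for all $i$ and all $v\in\Lambda_i$.}
\end{equation}
Since $\iota_i$ is injective, $\nu_i(\sigma(v))$ is the largest $u_i$ with
$v\in t^{u_i}\Lambda_i$. So $\sigma$ is injective, and the frame of the limit
of $\sigma(V)$ is the given one.

Conversely, suppose $C:=X_i$ carries a Petri relation $\sum_{a=0}^rs_aw_a=0$,
with the $s_a$ sections of $M$. For each node $P$ on $C$ put
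$p_{a,P}:=-\ord_Pw_a$, so that $\ord_Ps_a\geq p_{a,P}$. Define $u^a\in\z^n$ by
\[
u^a_i:=0\qquad\text{and}\qquad
u^a_j:=(p_{a,P}-1)\delta_P+1\quad\text{if $X_j$ lies beyond $P$.}
\]
Let $L$ be invertible on $X$, with $L|_C=M$ and of very large degree on each
other component. The slope of $u^a$ at $P$ is $p_{a,P}-1+1/\delta_P$. So the
$i$th coordinate of a local section of $L^{(u^a)}$ has order at least
$p_{a,P}$ at $P$, and multiplying it by $w_a$ gives a map
$\psi_a\colon L^{(u^a)}\to\omega_C$.

Let $A$ be the affine space of tuples $\wt s=(\wt s_0,\dots,\wt s_r)$, where
$\wt s_a\in\Gamma(X,L^{(u^a)})$ has $i$th coordinate $s_a$. As the degrees are
large, $A$ is nonempty, and for general $\wt s$ the $j$th coordinates of the
$\wt s_a$ are linearly independent for every $j$. For such $\wt s$, set
\[
\Lambda_j:=\bigoplus_aR\,t^{-u^a_j}e_a\qquad\text{and}\qquad
\iota_j(t^{-u^a_j}e_a):=(\wt s_a)_j.
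\]
By Lemma~\ref{local} this is a frame. It defines a series $\g(\wt s)$ with
$\wt s_a\in V^{(u^a)}$.

Choose an extension $\L_2$ of $L$ to $\X_2$. Let
$\partial_a\colon\Gamma(X,L^{(u^a)})\to H^1(X,L^{(u^a)})$ be the linear map
giving the obstruction to lifting a section to $\L_2\ox\O_\X^{(u^a)}$, and put
\[
\Omega(\wt s):=\sum_a\psi_a\partial_a(\wt s_a)\in H^1(C,\omega_C)=k.
\]
Changing $\L_2$ by $\zeta$ changes $\Omega(\wt s)$ by
$\pm\zeta|_C\sum s_aw_a=0$. So $\Omega(\wt s)=0$ if $\g(\wt s)$ is a limit
along $\pi$, and it remains to prove that the affine function $\Omega$ is not
constant on $A$.

Pick a node $P\in C\cap X_j$ and put $p:=p_{0,P}$. There is a section $s'$ of
$L^{(u^0)}$ whose only nonzero coordinate is the $j$th, with order exactly
$1-p$ at $P$ and large order at the other nodes of $X_j$. Adding $s'$ to
$\wt s_0$ changes $\Omega$ by $\psi_0\partial_0(s')$. To compute this class,
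lift $s'$ by $0$ on $X-X_j$, and by some $\sigma$ near $P$. Expand $\sigma$ in
the basis \eqref{basis}. The element of index $p-1$ is $ty^{p-1}$, and its
coefficient is a unit. The elements of smaller index vanish to order at least
$2$ along $C$. The others are the $y^a$ with $a\geq p$, and their coefficients
are divisible by $t$. Hence $(\sigma/t)|_C$ has order exactly $p-1$ at $P$. Up
to sign, $\psi_0\partial_0(s')$ is the residue at $P$ of $w_0(\sigma/t)|_C$.
This differential has a simple pole there, so the residue is nonzero.
\end{proof}

For pencils we can dispense with both hypotheses on $X$, provided we are free
to choose the smoothing.

\begin{prop}\label{pencil}
Let $X$ be any curve of compact type and $\g$ a level-$\delta$ series of rank
$1$ defined by a frame. Assume that each pencil $\iota_i(\ol\Lambda_i)$ gives
a separable map $X_i\to\p^1$. Then $\g$ is a limit along some smoothing of
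level $\delta$.
\end{prop}

\begin{proof}
Start with any smoothing of level $\delta$ and any extension $\L$ of $L$. Let
$\mathfrak X$ be the formal completion of $\X$ along $X$. For each $i$, choose
a basis $v_i,v'_i$ of $\Lambda_i$ and a nonempty affine open set
$U_i\subset X_i$, free of nodes, on which $\iota_i(v_i)$ has no zero and
$f_i:=\iota_i(v'_i)/\iota_i(v_i)$ is an \'etale map to $\mathbb A^1$. Choose
$Q_i\in U_i$. Then $X^\circ:=X-\{Q_1,\dots,Q_n\}$ is affine, so $\iota$ lifts
to a section $\sigma$ of the completion of $\F\ox\L$ over $X^\circ$.

The function $\sigma(v'_i)/\sigma(v_i)$ lifts $f_i$ to an \'etale map from
$\mathfrak X|_{U_i-Q_i}$ to the formal affine line over $R$. By the uniqueness
of \'etale liftings, $\mathfrak X|_{U_i-Q_i}$ is isomorphic to the trivial
deformation of $U_i-Q_i$, in such a way that this function becomes $f_i$.
Along these isomorphisms, glue the trivial deformations of the $U_i$ to
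$\mathfrak X|_{X^\circ}$. Extend $\L$ across each $Q_i$ by declaring
$\sigma(v_i)$ to be a generator. Then $\sigma(v_i)$ and $\sigma(v'_i)$ extend
as $1$ and $f_i$.

Nothing has changed modulo $t$, nor near the nodes. By Grothendieck's
Existence Theorem we obtain a smoothing of level $\delta$, an invertible sheaf
on it extending $L$, and a map $\sigma$ satisfying \eqref{lift}. As in the
proof of Theorem~\ref{regen}, the limit of $\sigma(V)$ is $\g$.
\end{proof}

\section{Limits of divisors}\label{limits}

We can now say which closed subschemes of $X^{(d)}$ are limits.

\begin{thm}\label{main}
Assume $X$ has two components. Let $W\subseteq X^{(d)}$ be any closed
subscheme, and $\delta\geq r+2$. Consider the following conditions.
\begin{enumerate}
\item $W$ has Hilbert polynomial $\binom{i+j+r}{r}$, is supported on a fiber
of the Abel map, and is balanced.
\item $W=\p(\g)$ for an exact level-$\delta$ limit linear series $\g$ of
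rank $r$.
\item $W$ is a limit of linear series of rank $r$ along some smoothing of $X$.
\item $W$ is such a limit along every smoothing of $X$ of singularity degree
$\delta$.
\end{enumerate}
Conditions 1 and 2 are equivalent. If $X$ is Petri, in particular if $X$ is
general, all four are equivalent.
\end{thm}

\begin{proof}
Conditions 1 and 2 are equivalent by Lemma~\ref{exact} and Theorem~\ref{char},
whatever the local parameters in the level. Condition~4 implies Condition~3,
which implies Condition~1 by Proposition~\ref{limit} and Theorem~\ref{char}.
If $X$ is Petri, Condition~2 implies Condition~4 by Theorem~\ref{regen} and
Proposition~\ref{limit}.
\end{proof}

\begin{thm}\label{more}
Let $X$ be a curve of compact type.
\begin{enumerate}
\item If $X$ is a Petri chain and $\pi$ is a smoothing of level $\delta$, the
limits along $\pi$ are exactly the schemes $\p(\g)$ with $\g$ of level
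$\delta$ and of lattice type. In particular, they depend only on the level of
$\pi$.
\item If $k$ has characteristic zero, a closed subscheme of $X^{(d)}$ is a
limit of pencils along some smoothing if and only if it is admissible of
rank $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Combine Proposition~\ref{limit} with Theorem~\ref{regen} for the first
statement, and with Theorem~\ref{char} and Proposition~\ref{pencil} for the
second.
\end{proof}

\begin{prop}\label{sharp}
Let $X$ be any curve of compact type. Fix $r$, and let $d\gg0$.
\begin{description}
\item{\rm(a)} If $n=2$, some smooth irreducible subscheme of a fiber of the
Abel map has the expected Hilbert polynomial and is not balanced.
\item{\rm(b)} If $n=2$, some admissible subscheme is not $\p(\g)$ for any
exact $\g$ of level $\delta\leq r+1$.
\item{\rm(c)} If $n\geq3$ and $r\geq2$, some admissible subscheme is not
$\p(\g)$ for any $\g$ of lattice type, and hence is not a limit.
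\end{description}
\end{prop}

\begin{proof}
Take $L$ of large degree on every component. The sections required below then
exist by Riemann--Roch, and the schemes $M(\Lambda)$ they define lie in
$X^{(d)}$ by \eqref{D} and Lemma~\ref{comp}.

(a) Take $m=1$, and $f$ and $h$ such that $a_1=b_1=0$ and $\lambda_1$ is not
proportional to $\mu_1$.

(b) Take $m=r+1$, with each line $f(E_q)$ spanned by a section of order $1$ at
the node, and each $h(E_q)$ by one of order $0$. Every $J_q$ is $(0,1)$, and
this interval contains only $\delta-1$ elements of $\frac1\delta\z$.

(c) We may assume there are nodes $P\in X_2\cap X_1$ and $Q\in X_2\cap X_3$.
Put
\[
\Lambda_2:=\bigoplus_{a=0}^rRe_a\qquad\text{and}\qquad
\Lambda_1=\Lambda_3:=\bigoplus_{a=0}^rR\,t^{-a}e_a,
\]
and give each other component the lattice of the nearest of these three. Put
$a':=a$ for $a<r$, and $r':=r+1$. Choose injections $\iota_i$, with images
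vanishing at all nodes other than $P$ and $Q$, such that
\[
\ord_P\iota_2(e_a)=a=-\ord_P\iota_1(t^{-a}e_a)\qquad\text{and}\qquad
\ord_Q\iota_2(e_a)=a'=-\ord_Q\iota_3(t^{-a}e_a).
\]
For $W:=M(\Lambda)$, the sets $J$ are the points $\{a\}$ at $P$, the points
$\{a'\}$ at $Q$, and open intervals at the other nodes. At $P$ and $Q$, the
forms $\lambda$ and $\mu$ attached to $e_a$ are both multiples of the $a$th
coordinate. So $W$ is admissible.

Suppose $W=M(\Lambda')$ for a frame of some level $\delta$. The image of $W$
in $X_1^{(d)}\times X_3^{(d)}$ is irreducible, so $\Lambda'_1$ and
$\Lambda'_3$ are homothetic, by the description of components in
Lemma~\ref{comp}, which is valid for any two lattices. Their exponents with
respect to $\Lambda'_2$ thus have the same consecutive differences. By
Lemmas~\ref{local} and \ref{key}(b), these differences are
$(\delta_P,\dots,\delta_P)$ and $(\delta_Q,\dots,\delta_Q,2\delta_Q)$. As
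$r\geq2$, this is impossible.
\end{proof}

\begin{prop}\label{tripod}
Assume the characteristic of $k$ is not $2$ or $3$. Let $X$ be a curve of
compact type with rational components (hence Petri) that is not a chain. Then
there is a series $\g$ of lattice type, of rank $2$ and degree $3$, such that
$\p(\g)$ is not a limit along any smoothing of $X$.
\end{prop}

\begin{proof}
We may assume that $X_4$ meets $X_1,X_2,X_3$, at $P_1,P_2,P_3$. Fix a level
with all $\delta_P=1$. Let $L$ have degree $3$ on $X_4$ and $0$ elsewhere.
Choose linear forms $\xi_j$ on $X_4$, vanishing at $P_j$, with
$\xi_1+\xi_2+\xi_3=0$; their indices are taken modulo $3$. Then
\begin{equation}\label{cubes}
\xi_1^3+\xi_2^3+\xi_3^3=3\xi_1\xi_2\xi_3.
\end{equation}
Let $E$ be the span of the three cubes, $\Lambda_4:=E\ox R$, and $\iota_4$ the
inclusion. For $j=1,2,3$, the basis
$\xi_{j+1}^3,\ \xi_1\xi_2\xi_3,\ \xi_j^3$ of $E$ has orders $0,1,3$ at $P_j$.
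Trivialize $L|_{X_j}$ by the value of $\xi_{j+1}^3$ at $P_j$. Define a basis
of $\Lambda_j$, and the map $\iota_j$, by
\[
\xi_{j+1}^3\mapsto1,\qquad t^{-1}\xi_1\xi_2\xi_3\mapsto w_j,\qquad
t^{-3}\xi_j^3\mapsto\gamma_j\big(w_j-w_j(F_j)\big)^3.
\]
Here $w_j$ is a coordinate on $X_j$ with its pole at $P_j$; it and
$\gamma_j\in k^*$ are scaled so that the sections match at $P_j$ with slopes
$0,1,3$. The $F_j\in X_j$ are points other than the nodes, chosen so that
\begin{equation}\label{sum}
w_1(F_1)+w_2(F_2)+w_3(F_3)\neq0.
\end{equation}
Continue outward along the tree. If $X_i$ has been treated and meets a new
component $X_j$ at $P$, choose a basis $e_a$ of $\Lambda_i$ such that the
$\iota_i(e_a)$ have distinct orders $c_a\geq0$ at $P$. Let the $t^{-c_a}e_a$
be a basis of $\Lambda_j$, and send them to functions on $X_j$, regular off
$P$, that match the $\iota_i(e_a)$ with slopes $c_a$. By Lemma~\ref{local} we
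obtain a frame, and so a series $\g$.

We claim that $F_1+F_2+F_3\notin\p(\g)$. The cycles $D_1+D_2+D_3$, with
$D_j\in X_j$ not a node, form an open subset of $X^{(3)}$. Suppose
$D(\theta_u(v))$ lies in it. Its image under $\kappa_4$ is $P_1+P_2+P_3$, so
after scaling
\[
v\equiv\xi_1\xi_2\xi_3+t\,(\epsilon_1\xi_1^3+\epsilon_2\xi_2^3+\epsilon_3\xi_3^3)
\pmod{t^2\Lambda_4}
\]
for certain $\epsilon_j\in k$. Using \eqref{cubes} to eliminate $\xi_{j+2}^3$,
we find $u_j=1$ and $\iota_j(t^{-1}v)=w_j+\epsilon_{j+1}-\epsilon_{j+2}$. This
function vanishes at $D_j$, so $\sum w_j(D_j)=0$. That is a closed condition,
and the claim follows from \eqref{sum}.

Suppose now that $\p(\g)$ is the limit of $\p(V')$ along some smoothing. Apply
$\kappa_j$ and Proposition~\ref{limit}: the net induced by $V'$ on $X_j$ has
the same divisors as that spanned by $1,w,w^3$, where $w:=w_j-w_j(F_j)$. The
Wronskian of the latter is $6w$, with a simple zero at $F_j$. By Hensel's
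Lemma, the Wronskian of $V'$ vanishes at a $K$-point $\wt F_j$ specializing to
$F_j$; that is, $3\wt F_j\in\p(V')$. Now $X_\eta\cong\p^1_K$, and the
$\wt F_j$ are distinct. Applying \eqref{cubes} to linear forms vanishing at
them, we get $\wt F_1+\wt F_2+\wt F_3\in\p(V')$. Hence
$F_1+F_2+F_3\in\p(\g)$, contradicting the claim.
\end{proof}

\end{document}
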